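\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Lipb}{Lip_b}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Morrey}[1]{\norm{#1}_{\mathcal{M}^1}}
\newcommand{\mass}{\mathbb{M}}
\newcommand{\length}{\ell}
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of an atomic decomposition]{A short proof of the atomic decomposition of one-dimensional metric currents without boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Goodman, Hernandez and Spector proved that a $1$-dimensional metric current without boundary in a complete, separable, geodesic space is a limit of weighted sums of closed piecewise-geodesic curves, with total weighted length at most $1+\epsilon$ times its mass and with Morrey norms at most $C\epsilon^{-2}$.
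We give a short proof from the definition of a current.
The Hahn--Banach theorem takes the place of the Smirnov--Paolini--Stepanov decomposition and the law of large numbers, and an induction on the number of edges takes the place of the surgery algorithm.
The proof also lowers the Morrey bound to $10\epsilon^{-1}$, which is the optimal order.
\end{abstract}

\maketitle

\section{Introduction}

An atomic decomposition reduces an estimate on a whole function space to an estimate on a class of simple elements, which obey conditions of support, size and cancellation.
The model is the theory of Hardy spaces \cite{CW}.
For divergence free measures on Euclidean space, Hernandez and Spector \cite{HS} found that one can take as atoms closed curves whose length inside any ball is at most a fixed multiple of the radius.
Their decomposition leads to optimal Lorentz estimates for elliptic systems with $L^1$ data \cite{HS,HRS}.
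Chen, Goodman, Hernandez and Spector \cite{CGHS} extended it to $1$-currents without boundary in geodesic metric spaces, with nearly optimal control of the mass, and this extension has since been applied to Hodge systems on compact manifolds \cite{GHS2}.

The purpose of this paper is to give an elementary proof of the theorem of \cite{CGHS}.

\subsection{Main result}

Let $E$ be a complete, separable metric space which is geodesic, meaning that any two points are joined by a curve whose length is their distance.
Following Ambrosio and Kirchheim \cite{AK}, a $1$-form $\omega\in\mathcal{D}^1(E)$ is a pair $(f,\pi)$ of real Lipschitz functions with $f$ bounded, $\mathcal{M}_1(E)$ is the space of metric $1$-currents, and $\partial T$ and $\mass(T)$ are the boundary and mass of $T$.
The definitions are recalled in Section~\ref{ss:currents}.
A curve $\gamma$, parametrized by arc length, has a length $\length(\gamma)$, an associated current $[[\gamma]]$, and a Morrey norm
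\[
  \Morrey{\gamma}=\sup_{x\in E,\ r>0}\frac{\abs{\set{t\in[0,\length(\gamma)]\colon d(x,\gamma(t))\le r}}}{r},
\]
where $\abs{\,\cdot\,}$ is Lebesgue measure.

\begin{theorem}\label{main}
Let $E$ be a complete, separable, geodesic metric space, let $T\in\mathcal{M}_1(E)$ have $\partial T=0$, and let $0<\epsilon<1$.
Then one can find closed piecewise-geodesic curves $\gamma_{i,n}$ and numbers $\lambda_{i,n}\ge0$, for $n\in\mathbb{N}$ and $1\le i\le n$, with
\begin{gather}
  T(\omega)=\lim_{n\to\infty}\sum_{i=1}^n\lambda_{i,n}\frac{[[\gamma_{i,n}]](\omega)}{\length(\gamma_{i,n})}
  \quad\text{for every }\omega\in\mathcal{D}^1(E),\label{limit}\\
  \sum_{i=1}^n\lambda_{i,n}\le(1+\epsilon)\mass(T)\quad\text{for every }n,\label{massbound}\\
  \Morrey{\gamma_{i,n}}\le\frac{10}{\epsilon}\quad\text{for every }i,n.\label{morreybound}
\end{gather}
The convergence in \eqref{limit} is uniform over the forms $\omega=(f,\pi)$ for which $\norm{f}_\infty$, $\Lip(f)$ and $\Lip(\pi)$ are at most $1$.
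\end{theorem}

A term with $\lambda_{i,n}=0$ is read as zero, whatever the curve.
Since $\epsilon^{-1}\le\epsilon^{-2}$, Theorem~\ref{main} contains \cite[Theorem~1.1]{CGHS}, with $C=10$.

\subsection{Discussion}

\subsubsection{The earlier proof}
The argument of \cite{CGHS}, which to our knowledge is the only previous one in this generality, has two stages.
The first approximates $T$ by closed curves, as Bourgain and Brezis \cite{BB} proposed in Euclidean space (see \cite{GHS1} for a proof in that setting).
It starts from the representation of $T$ by a measure on curves, due to Smirnov \cite{Smirnov} and, in metric spaces, to Paolini and Stepanov \cite{PS}.
Curves are sampled from this measure by the strong law of large numbers, made piecewise geodesic, and closed up.
Further continuity estimates and diagonal arguments are needed to pass from countably many forms to all forms.

The second stage is the Surgery Lemma, which originates in \cite[Lemma~5.1]{HS}.
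It cuts a closed curve along geodesic shortcuts into loops of bounded Morrey norm.
The Morrey norm is controlled through two auxiliary conditions, one at large scales and one at small scales, and an algorithm alternates between two types of cut in order to enforce both.

\subsubsection{The dependence on $\epsilon$}
The improvement from $\epsilon^{-2}$ to $\epsilon^{-1}$ comes from having only one type of cut.
No further improvement of the order is possible for general $E$: Appendix~\ref{sharp} shows that $10$ cannot be replaced by $4/3$ in \eqref{morreybound}.
That example plays no part in the proof of Theorem~\ref{main}.

\subsubsection{Overview of the proof}
We keep the two-stage plan and the operation of cutting along a shortcut from \cite{HS,CGHS}, but we use no result of those papers.

For the surgery, we follow the curve edge by edge until its Morrey norm first exceeds a threshold $K$, and cut between the first and last visits so far to a ball that is responsible.
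The arc removed has Morrey norm at most $K+2$, because we stopped at once.
It is long compared with the shortcut and it meets many edges, because it spends a long time in that ball.
These three facts give the Morrey bound, the length bound, and termination, respectively.

For the approximation, we split $T$ into pieces of small diameter and replace each piece by finitely many nearby weighted geodesics with almost the same boundary and almost no extra mass.
On a small piece the coefficient $f$ of a form $(f,\pi)$ is nearly constant, so matching the boundary is enough to match the current.
After a small correction the geodesics form a circulation on a finite graph, which is a sum of cycles.

The tools in this second argument have a history.
Lemma~\ref{duality} is the finite case of Kantorovich--Rubinstein duality, or of the duality of Arens and Eells \cite{AE}, and the splitting of a circulation into cycles is classical \cite{FF}.
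Lemma~\ref{local} is a local form of the fact that the boundary of a $1$-current lies in the Arens--Eells (Lipschitz-free) space.
This fact, and the idea of filling such a boundary with curves, appear in work on the flat chain conjecture by Bate, Caputo, Tak\'a\v{c}, Valentine and Wald \cite{BCTVW} and by Arroyo-Rabasa and Bouchitt\'e \cite{AB}; see also Bouafia and De Pauw \cite{BD}.
Applied to $T$ itself it says nothing, since $\partial T=0$, and the point here is to apply it to the small pieces of $T$.
We prove all three facts below.
Apart from the definitions, we rely only on the Hahn--Banach, Arzel\`a--Ascoli and dominated convergence theorems.

Section~\ref{prelim} fixes notation for curves, Section~\ref{s:surgery} treats the surgery, and Section~\ref{s:currents} treats the approximation.
The two are put together in Section~\ref{s:proof}.

\section{Preliminaries}\label{prelim}

All curves $\gamma\colon[0,\length(\gamma)]\to E$ are parametrized by arc length, and restrictions and concatenations are reparametrized accordingly.
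A curve is \emph{closed} if its endpoints agree, and it is a \emph{geodesic} if it is an isometric embedding.
It is \emph{piecewise geodesic with $k$ edges} if there are $0=s_0<\dots<s_k=\length(\gamma)$ such that each \emph{edge} $\gamma|_{[s_{i-1},s_i]}$ is a geodesic.
Constant curves are allowed, with $k=0$.

The times that a geodesic spends in a ball of radius $r$ form a set of diameter at most $2r$.
Hence
\begin{equation}\label{geodesic}
  \Morrey{G}\le2\quad\text{for every geodesic }G.
\end{equation}
It is clear from the definition that the Morrey norm does not increase under restriction and is subadditive under concatenation.

The current of a curve is
\[
  [[\gamma]](f,\pi)=\int_0^{\length(\gamma)}f(\gamma(t))\,(\pi\circ\gamma)'(t)\,dt .
\]
It is additive under concatenation, changes sign when the curve is reversed, and satisfies
\begin{equation}\label{curvebound}
  \abs{[[\gamma]](f,\pi)}\le\length(\gamma)\Lip(\pi)\sup_t\abs{f(\gamma(t))}.
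\end{equation}

\section{The Surgery Lemma}\label{s:surgery}

\begin{lemma}[Surgery]\label{surgery}
Let $0<\epsilon<1$, and let $\gamma$ be a closed piecewise-geodesic curve in a geodesic metric space.
There are finitely many closed piecewise-geodesic curves $\gamma_j$ such that
\[
  [[\gamma]]=\sum_j[[\gamma_j]],\qquad
  \sum_j\length(\gamma_j)\le(1+\epsilon)\length(\gamma),\qquad
  \Morrey{\gamma_j}\le6+\frac4\epsilon .
\]
\end{lemma}

\begin{proof}
Put $K=2+4/\epsilon$, so that $K>6$.
We use induction on the number $k$ of edges of $\gamma$, with $s_0,\dots,s_k$ as above.
If $\Morrey{\gamma}\le K$, as is the case when $k\le3$, then $\gamma$ alone will do.

Otherwise let $m$ be the least index with $\Morrey{\gamma|_{[0,s_m]}}>K$.
By minimality and \eqref{geodesic},
\begin{equation}\label{stopped}
  \Morrey{\gamma|_{[0,s_m]}}\le K+2 .
\end{equation}
Choose $x\in E$ and $r>0$ such that the compact set
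\[
  A=\set{u\in[0,s_m]\colon d(x,\gamma(u))\le r}
\]
has $\abs{A}>Kr$.
Let $s=\min A$ and $t=\max A$, and write $L=t-s$ and $D=d(\gamma(s),\gamma(t))$.
Then $L>Kr$ and $D\le2r$, so
\begin{equation}\label{shortcut}
  (2+\epsilon)D\le\frac{2(2+\epsilon)}{K}L=\epsilon L .
\end{equation}

Take a geodesic $G$ from $\gamma(s)$ to $\gamma(t)$.
Let $g$ be $\gamma|_{[s,t]}$ followed by the reversal of $G$, and let $\gamma'$ be $\gamma$ with the arc $\gamma|_{[s,t]}$ replaced by $G$.
Both curves are closed and piecewise geodesic, and $[[\gamma]]=[[g]]+[[\gamma']]$.
By \eqref{stopped} and \eqref{geodesic}, $\Morrey{g}\le K+4=6+4/\epsilon$.

Each edge contributes at most $2r$ to $\abs{A}$, and $\abs{A}>6r$.
So at least four of the intervals $[s_{i-1},s_i]$ overlap $[s,t]$ in positive length.
In $\gamma'$, all the edges with such an overlap are replaced by at most three geodesics: a part of the first, then $G$, then a part of the last.
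Thus $\gamma'$ has fewer than $k$ edges, and the induction hypothesis decomposes it.
Adjoining $g$ gives a decomposition of $\gamma$ whose total length is at most
\begin{align*}
  \length(g)+(1+\epsilon)\length(\gamma')
  &=L+D+(1+\epsilon)(\length(\gamma)-L+D)\\
  &=(1+\epsilon)\length(\gamma)+(2+\epsilon)D-\epsilon L .
\end{align*}
By \eqref{shortcut} this is at most $(1+\epsilon)\length(\gamma)$.
\end{proof}

\section{Approximation of currents without boundary by closed curves}\label{s:currents}

\subsection{Metric currents}\label{ss:currents}

Write $\Lip(E)$ for the real Lipschitz functions on $E$ and $\Lipb(E)$ for the bounded ones.
A \emph{metric $1$-current} \cite[Definition~3.1]{AK} is a bilinear map $T\colon\Lipb(E)\times\Lip(E)\to\mathbb{R}$ with three properties.
\begin{itemize}
\item \emph{Continuity}: $T(f,\pi_k)\to T(f,\pi)$ if $\pi_k\to\pi$ pointwise and $\sup_k\Lip(\pi_k)<\infty$.
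\item \emph{Locality}: $T(f,\pi)=0$ if $\pi$ is constant on a neighbourhood of $\set{f\ne0}$.
\item \emph{Finite mass}: for some finite Borel measure $\mu$ and all $f,\pi$,
\begin{equation}\label{finitemass}
  \abs{T(f,\pi)}\le\Lip(\pi)\int_E\abs{f}\,d\mu .
\end{equation}
\end{itemize}
The least such measure is denoted $\mu_T$, and $\mass(T)=\mu_T(E)$.
The condition $\partial T=0$ says that $T(1,\pi)=0$ for all $\pi\in\Lipb(E)$.
By truncation and continuity, this then holds for all $\pi\in\Lip(E)$.
We measure errors by
\[
  \norm{T}_*=\sup\set{\abs{T(f,\pi)}\colon\norm{f}_\infty\le1,\ \Lip(f)\le1,\ \Lip(\pi)\le1}.
\]
By bilinearity, convergence in $\norm{\cdot}_*$ implies convergence on every form.

\subsection{Chains with prescribed boundary}

A \emph{chain} is a finite, possibly empty, formal sum $P=\sum_ja_jG_j$, where $a_j>0$ and $G_j$ is a geodesic from a point $x_j$ to a point $y_j\ne x_j$.
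We call the $G_j$ its edges, the $a_j$ their weights, and the points $x_j,y_j$ its vertices.
Set $\length(P)=\sum_ja_j\length(G_j)$ and $[[P]]=\sum_ja_j[[G_j]]$, and define
\[
  \partial P(\pi)=[[P]](1,\pi)=\sum_ja_j\bigl(\pi(y_j)-\pi(x_j)\bigr).
\]

\begin{lemma}\label{duality}
Let $F\subset E$ be finite and nonempty, and let $a>0$.
Let $\nu$ be a linear functional on $\Lip(E)$ such that $\nu(\pi)$ depends only on $\pi|_F$ and $\abs{\nu(\pi)}\le a\Lip(\pi)$.
Then $\nu=\partial P$ for a chain $P$ with vertices in $F$ and $\length(P)\le a$.
\end{lemma}

\begin{proof}
Every $u\in\mathbb{R}^F$ extends to $E$ with the same Lipschitz constant, by McShane's formula $\min_{x\in F}(u(x)+\Lip(u)d(x,\cdot))$ \cite{McShane}.
So we may regard $\nu$ as a functional on $\mathbb{R}^F$ with
\[
  \nu(u)\le a\Lip(u)=\max_{\xi\in\Xi}\xi(u),
\]
where the finite set $\Xi$ consists of $0$ and the functionals
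\[
  \xi_{xy}(u)=a\,\frac{u(y)-u(x)}{d(x,y)},\qquad x,y\in F,\ x\ne y .
\]
Thus no hyperplane strictly separates $\nu$ from the convex hull of $\Xi$, and therefore $\nu=\sum t_{xy}\xi_{xy}$ with $t_{xy}\ge0$ and $\sum t_{xy}\le1$.
For each pair with $t_{xy}>0$, put into $P$ a geodesic from $x$ to $y$ with weight $at_{xy}/d(x,y)$.
\end{proof}

\begin{lemma}\label{local}
Let $T\in\mathcal{M}_1(E)$, let $0\le\phi\in\Lipb(E)$, and let $U$ be a nonempty open set containing the closure of $\set{\phi\ne0}$.
For every $\eta>0$ there is a chain $P$ with vertices in $U$ such that
\[
  \length(P)\le\int_E\phi\,d\mu_T+\eta,
  \qquad
  \abs{T(\phi,\pi)-\partial P(\pi)}\le\eta\Lip(\pi)\quad\text{for all }\pi\in\Lip(E).
\]
\end{lemma}

\begin{proof}
Let $(q_k)$ be a dense sequence in $U$, and let $V_k$ be the space of $\pi\in\Lip(E)$ that vanish at $q_1,\dots,q_k$.
We claim that for some $k$,
\begin{equation}\label{small}
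  \abs{T(\phi,\pi)}\le\eta\Lip(\pi)\quad\text{for all }\pi\in V_k .
\end{equation}
If not, there are $\pi_k\in V_k$ with $\Lip(\pi_k)=1$ and $\abs{T(\phi,\pi_k)}>\eta$.
They all vanish at $q_1$ and $E$ is separable, so by the Arzel\`a--Ascoli theorem a subsequence converges pointwise to a $1$-Lipschitz function $\pi$.
This limit vanishes at every $q_k$, hence on $U$.
Locality gives $T(\phi,\pi)=0$, which contradicts continuity.

Fix $k$ as in \eqref{small}.
By the Hahn--Banach theorem there is a linear functional $e$ on $\Lip(E)$ that agrees with $T(\phi,\cdot)$ on $V_k$ and satisfies $\abs{e(\pi)}\le\eta\Lip(\pi)$ for all $\pi$.
Then $\nu=T(\phi,\cdot)-e$ vanishes on $V_k$, so $\nu(\pi)$ depends only on the values of $\pi$ on $F=\set{q_1,\dots,q_k}$.
By \eqref{finitemass}, Lemma~\ref{duality} applies to $\nu$ with $a=\int\phi\,d\mu_T+\eta$, and it gives the required chain.
\end{proof}

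\subsection{The approximation theorem}

\begin{theorem}\label{approximation}
Let $T\in\mathcal{M}_1(E)$ have $\partial T=0$, and let $0<\delta<1$.
There are finitely many closed piecewise-geodesic curves $\sigma_j$ and numbers $c_j>0$ such that
\[
  \sum_jc_j\length(\sigma_j)\le\mass(T),
  \qquad
  \Bigl\Vert T-\sum_jc_j[[\sigma_j]]\Bigr\Vert_*\le16\,\delta\,\mass(T).
\]
\end{theorem}

\begin{proof}
For $T=0$ take the empty family.
Otherwise we may assume $\mass(T)=1$.

\emph{Step 1: local replacement.}
Let $(z_i)$ be a dense sequence in $E$, and put $h_0=0$ and
\[
  h_i(x)=\max\set{h_{i-1}(x),\,1-d(x,z_i)/\delta},\qquad i\ge1 .
\]
These Lipschitz functions increase pointwise to $1$, so we can fix $N\ge1$ such that $\phi_0=1-h_N$ has $\int\phi_0\,d\mu_T\le\delta$.
For $1\le i\le N$ let $\phi_i=h_i-h_{i-1}$, which vanishes unless $d(x,z_i)<\delta$.
The functions $\phi_0,\dots,\phi_N$ are nonnegative and sum to $1$.
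For $1\le i\le N$, apply Lemma~\ref{local} to $\phi_i$ and the open ball of radius $2\delta$ about $z_i$, with $\eta=\delta/N$.
This gives chains $P_i$ with
\begin{equation}\label{pieces}
  \sum_{i=1}^N\length(P_i)\le1+\delta,
  \qquad
  \abs{T(\phi_i,\pi)-\partial P_i(\pi)}\le\frac\delta N\Lip(\pi).
\end{equation}
An edge of $P_i$ has length at most $4\delta$, so each of its points is within $2\delta$ of an endpoint, and hence within $4\delta$ of $z_i$.

\emph{Step 2: removal of the boundary.}
Let $\nu=-\sum_{i=1}^N\partial P_i$, a functional that depends only on the values of $\pi$ at finitely many points.
Since $\sum_{i=0}^NT(\phi_i,\pi)=T(1,\pi)=0$,
\[
  \abs{\nu(\pi)}=\Bigl\vert T(\phi_0,\pi)+\sum_{i=1}^N\bigl(T(\phi_i,\pi)-\partial P_i(\pi)\bigr)\Bigr\vert\le2\delta\Lip(\pi).
\]
Lemma~\ref{duality} gives a chain $P_0$ with $\partial P_0=\nu$ and $\length(P_0)\le2\delta$.
So $P=P_0+\dots+P_N$ satisfies $\partial P=0$ and $\length(P)\le1+3\delta$.

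\emph{Step 3: the error.}
Suppose $\norm{f}_\infty,\Lip(f),\Lip(\pi)\le1$.
For $1\le i\le N$, write $f=f_i+f(z_i)$, so that
\[
  T(\phi_if,\pi)-[[P_i]](f,\pi)
  =T(\phi_if_i,\pi)-[[P_i]](f_i,\pi)+f(z_i)\bigl(T(\phi_i,\pi)-\partial P_i(\pi)\bigr).
\]
We have $\abs{f_i}\le\delta$ where $\phi_i\ne0$, and $\abs{f_i}\le4\delta$ on the edges of $P_i$.
By \eqref{finitemass}, \eqref{curvebound} and \eqref{pieces}, the right-hand side has absolute value at most
\[
  \delta\int_E\phi_i\,d\mu_T+4\delta\,\length(P_i)+\frac\delta N .
\]
These bounds sum to at most $\delta+4\delta(1+\delta)+\delta\le10\delta$.
For $i=0$ we simply use $\abs{T(\phi_0f,\pi)}+\abs{[[P_0]](f,\pi)}\le3\delta$.
Hence $\norm{T-[[P]]}_*\le13\delta$.
Dividing the weights of $P$ by $1+3\delta$ changes $[[P]]$ by at most $3\delta$ in $\norm{\cdot}_*$, by \eqref{curvebound}.
We obtain a chain $Q$ with
\[
  \partial Q=0,\qquad\length(Q)\le1,\qquad\norm{T-[[Q]]}_*\le16\delta .
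\]

\emph{Step 4: splitting into cycles.}
Test $\partial Q=0$ against a Lipschitz function equal to $1$ at one vertex and $0$ at the others.
This shows that the weight entering each vertex equals the weight leaving it.
If $Q$ is not empty, we can therefore follow edges until a vertex is repeated, and so find a closed curve $\sigma_1$ made of distinct edges of $Q$.
Subtract the smallest weight $c_1$ among these edges from the weight of each of them, and delete the edges of weight zero.
What remains is a chain with zero boundary and fewer edges.
After finitely many repetitions we have $[[Q]]=\sum_jc_j[[\sigma_j]]$ and $\length(Q)=\sum_jc_j\length(\sigma_j)$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For each $k\in\mathbb{N}$, Theorem~\ref{approximation} with $\delta=1/(k+1)$ gives a current $S_k=\sum_jc_j[[\sigma_j]]$ with $\sum_jc_j\length(\sigma_j)\le\mass(T)$, and $\norm{T-S_k}_*\to0$.
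Decompose each $\sigma_j$ by Lemma~\ref{surgery}, discard the constant curves, and give each remaining curve $\gamma$ that comes from $\sigma_j$ the coefficient $\lambda=c_j\length(\gamma)$.
This writes $S_k$ as a sum of finitely many terms $\lambda[[\gamma]]/\length(\gamma)$, say $N_k$ of them, in which
\[
  \sum\lambda\le(1+\epsilon)\sum_jc_j\length(\sigma_j)\le(1+\epsilon)\mass(T),
  \qquad
  \Morrey{\gamma}\le6+\frac4\epsilon\le\frac{10}\epsilon .
\]

It remains to arrange that the $n$th sum has exactly $n$ terms.
We may add terms with coefficient zero, attached to any closed piecewise-geodesic curve satisfying \eqref{morreybound}, and so we may assume $N_1<N_2<\cdots$.
For $N_k\le n<N_{k+1}$, take the terms of $S_k$ together with $n-N_k$ zero terms.
For $n<N_1$, take only zero terms.
Then \eqref{massbound} and \eqref{morreybound} hold, and the sums converge to $T$ in $\norm{\cdot}_*$.
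This is \eqref{limit} with the stated uniformity.
\end{proof}

\appendix

\section{Optimality of the order of the Morrey bound}\label{sharp}

\begin{proposition}
For each $0<\epsilon<1$ there are a compact geodesic space $E$ and a current $T\in\mathcal{M}_1(E)$ with $\partial T=0$ for which \eqref{limit} and \eqref{massbound} cannot both hold with closed piecewise-geodesic curves of Morrey norm at most $4/(3\epsilon)$.
\end{proposition}

\begin{proof}
Fix an integer $N>2/\epsilon$.
Let $E$ be the wheel graph with its path metric: a rim made of $N$ unit segments, and a hub joined to each of the $N$ rim vertices by a spoke of unit length.
Let $T$ be the current of the rim, traversed once, so that $\partial T=0$ and $\mass(T)\le N$.

Define a Lipschitz map $(X,Y)\colon E\to\mathbb{R}^2$ by sending the rim, by arc length and counterclockwise, onto the circle of circumference $N$ about the origin, and sending the spokes linearly onto radii.
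Let $R$ be the radius of this circle, and put
\[
  \Omega(S)=\frac{S(X,Y)-S(Y,X)}{R}.
\]
For a piecewise-geodesic curve $\gamma$, the number $\Omega([[\gamma]])$ is the signed distance that $\gamma$ travels along the rim.
In particular $\Omega(T)=N$.

Suppose $\gamma$ is closed and $\Morrey{\gamma}\le4/(3\epsilon)$.
All of $E$ lies within $3/2$ of the hub, so $\length(\gamma)\le2/\epsilon<N$.
If $\gamma$ misses the hub, then $\Omega([[\gamma]])$ is $N$ times a winding number and has absolute value less than $N$, so it is zero.
It is also zero if $\gamma$ misses the rim.
Otherwise $\gamma$ travels a distance at least $2$ along spokes, and
\[
  \Omega([[\gamma]])\le\length(\gamma)-2\le(1-\epsilon)\length(\gamma).
\]
So $\Omega([[\gamma]])\le(1-\epsilon)\length(\gamma)$ in every case.
With such curves, \eqref{limit} and \eqref{massbound} would give $N=\Omega(T)\le(1-\epsilon)(1+\epsilon)N$, which is false.
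\end{proof}

\end{document}
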